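# Exact Flux Exponent for Hard Core Particles in Disordered Flashing Ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard core particles on a ring of $L$ randomly chosen ratchet periods under periodic flashing. For strong disorder we prove that the steady state flux is $L^{-\theta+o(1)}$ at every density, with $\theta=1/(\kappa_{\rm p}+\kappa_{\rm h})$. The numbers $\kappa_{\rm p}$ and $\kappa_{\rm h}$ are determined by a lone particle and a lone hole. The result holds at any flashing frequency, provided that some pure ratchet pumps in each direction without current reversal, and that the average bias of both the particle and the hole favours a positive flux. We verify these conditions for all frequencies above a threshold independent of $L$. For such frequencies we also prove that weak disorder leaves a nonzero flux. The proofs treat the time dependent dynamics directly, without a mapping to an effective exclusion process.

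## 1 Introduction

An asymmetric potential that is switched on and off can transport diffusing particles without any mean force [1]. When many particles share a track, their mutual exclusion matters [2]. So do frozen defects of the track, which can already stop a single particle [3].

Chacko and Tripathy [4] combined these two ingredients. From simulations and an approximate mapping to a disordered asymmetric simple exclusion process (DASEP), they proposed two classes of disorder. Weak disorder preserves the orientation of every period and leaves a finite flux. Strong disorder reverses some periods and makes the flux vanish as a power of $L$. Their argument for the power law uses the longest reversed stretch and a numerically observed decay rate.

More is known for static rates. Following Tripathy and Barma [5], Juhász, Santen and Iglói [6] predicted that the DASEP exponent is half the single particle one, by balancing the escape rates of particles and holes at the largest barrier. Their phenomenological argument extends to static models with distinct particle and hole exponents [6,7], and the form of our answer is anticipated there. Lacoin and Yang [8] proved the corresponding upper bound on the flow through a static trap, and conjectured that the resulting mixing time bound is sharp. For weak, totally asymmetric disorder, a flux plateau has been proved [9].

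The arguments in [5–8] rest on an energy landscape for the many particle system, and a flashing ratchet has none. A power law is then not automatic: for a two lane model without such a landscape, the predicted flux is $1/\ln L$ [10].

In this article we prove matching upper and lower bounds on the flux of the interacting ratchet itself. To our knowledge the lower bound is new even for the DASEP.

Section 2 defines the model and treats lone particles and pure stretches. Section 3 treats weak disorder (Theorem 1) and then strong disorder (Theorem 2, the main result). Section 4 evaluates the exponent for the sawtooth ratchet, and Section 5 lists what remains open.

## 2 Hard core particles in a Flashing Ratchet (FR)

A track is a sequence of periods of $w$ bonds, each period being of one of finitely many types. Bond $x$ joins sites $x$ and $x+1$. A particle crosses it to the right at rate $p_x(t)$ and to the left at rate $q_x(t)$, if the target site is empty. The rates are fixed by the type of the period. They are positive, piecewise constant, 1-periodic functions of $\omega t$, and $T=1/\omega$.

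The main example is the continuous time version of the model of [4]. In a period of type $a$, the potential $V$ rises linearly from $0$ to $V_0$ over $a$ bonds and falls back over $w-a$ bonds. For half of each cycle,
$$p_x=\tfrac r2\min\{1,e^{-\beta[V(x+1)-V(x)]}\},\qquad q_x=\tfrac r2\min\{1,e^{\beta[V(x+1)-V(x)]}\}.$$
For the other half, $p_x=q_x=r/2$.

On a ring with $n$ sites and $N=\rho n$ particles, $J$ denotes the long time flux through a bond. A *word* is a finite sequence of types. It is **forward** if, for some $c>0$, every sufficiently large ring made by repeating it has
$$J\ge c\rho(1-\rho)\quad\text{for all }N.$$
It is **backward** if $J\le-c\rho(1-\rho)$ instead.

We write $\bar p,\bar q$ for the time averaged rates. The *bias* of a type is $\Delta=\sum_x\ln(\bar p_x/\bar q_x)$, summed over its bonds. The operator $\mathcal A$ is $\partial_t$ plus the generator, and $\langle\cdot\rangle$ is the average over one cycle. The symbols $P,E$ refer to the dynamics and $\mathbb P,\mathbb E$ to the disorder. Positive constants $c,C$ may depend on fixed parameters, but not on sizes or on the starting phase. Statements for holes follow by exchanging particles with holes and left with right.

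We use the standard coupling and height representation [11]. Put $h(x)-h(x-1)=1-2\eta_x$, where $\eta_x$ is the occupation number. Each bond has Poisson clocks of rates $p_x(t)$ and $q_x(t)$, whose ticks act respectively as
$$h(x)\to\min\{h(x-1),h(x+1)\}+1,\qquad h(x)\to\max\{h(x-1),h(x+1)\}-1 .$$
These rules make sense for all real 1-Lipschitz heights, and $J=\lim h(x,t)/2t$. We need three consequences.

*Order.* The updates preserve the order of heights and commute with adding constants.

*Tags.* The updates also preserve the sitewise order of occupations. Hence a tag placed on a particle, and moved by the clocks as a lone particle, always sits on an occupied site. The same holds for holes.

*Concentration.* For $n\ge2$ bonds, fixed initial heights and $t\ge1$,
$$P\big(|h(x,t)-Eh(x,t)|\ge y\big)\le2\exp\Big[-\frac{cy^2}{(t+y)\ln^2n}\Big].\tag{1}$$
To see this, expose the clocks one time unit at a time. Let $Z$ be the largest number of ticks at one bond in that unit. By the order property the martingale increment is at most $2(Z+EZ)$ in size, and $Ee^{Z/\ln n}\le C$. The martingale Bernstein inequality gives (1).

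### 2.1 A lone particle and a lone hole

For $x<y$, let $u_+(x,y)$ be the probability that a lone walker started at $x+1$ at time $0$ reaches $y$ before $x$. Let $u_-(x,y)$ be the probability that it reaches $x$ before $y$ when started at $y-1$. Define the effective potential differences
$$U_{\rm p}(x,y)=\ln\frac{u_-}{u_+}\ \text{ for a particle},\qquad U_{\rm h}(x,y)=\ln\frac{u_+}{u_-}\ \text{ for a hole},$$
with $U(x,x)=0$. They depend only on the track between $x$ and $y$, and positive values oppose a positive flux. They play the role of the potential for random walks on a strip [12].

**Lemma 1.** Write $U=U_{\rm p}$.

(a) For $x\le y\le z$, $|U(x,z)-U(x,y)-U(y,z)|\le C_0$. The constant $C_0\ge1$ can be chosen uniformly in $T\le1$.

(b) Start a lone particle left of $y$ and stop it at $y$. It may also be reflected or killed at a left boundary. Its mean time at a site $z<y$ is at most $C\,P(\text{it reaches }y)\sum_{z'=z}^{y-1}e^{U(z,z')}$.

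(c) Let $I$ be a finite interval or $\mathbb Z$, carrying a weight $\psi>0$ such that
$$e^c\le\frac{\psi(x)}{\psi(x+1)}\le C,\qquad \psi(z)e^{U(z,x)}\le Ce^{-c(x-z)}\psi(x)\quad(z\le x).\tag{2}$$
If $I$ is finite, reflect the particle at its left end and stop it on leaving to the right. Then there is a function $\phi(x,t)\asymp\psi(x)$, nonincreasing in $x$, with $\mathcal A\phi=-\psi$ on $I$ and $\phi=0$ to the right of $I$.

*Proof.* (a) Let $\pi_t$ be the periodic steady state of the walker on a large closed interval. Let $\chi(z,t)$ be its probability of hitting $y$ before $x$. Then $\mathcal A\chi$ vanishes except at $x$ and $y$, and averaging over a cycle gives
$$\nu:=\big\langle\pi_t(x)\,p_x\,\chi(x+1,t)\big\rangle=\big\langle\pi_t(y)\,q_{y-1}\,[1-\chi(y-1,t)]\big\rangle .$$
The walker stays put for a whole cycle with probability bounded below. So $\pi$, $\chi$ and $1-\chi$ change only by bounded factors with the phase, and $\pi_0(x)u_+\asymp\nu\asymp\pi_0(y)u_-$. Thus $U(x,y)=\ln[\pi_0(x)/\pi_0(y)]+O(1)$, which proves (a).

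(b) Averaging $\mathcal A(\chi^2)$ and using Cauchy–Schwarz,
$$2\nu\ge c\Big\langle\sum_{z=x}^{y-1}\pi_0(z)[\chi(z+1,t)-\chi(z,t)]^2\Big\rangle\ge c\Big/\sum_{z=x}^{y-1}\pi_0(z)^{-1}.$$
Hence $1/u_+(x,y)\le C\sum_{z=x}^{y-1}e^{U(x,z)}$. A path reaching $y$ has at most one jump $z\to z+1$ after which it never returns to $z$. The mean number of such jumps is at least $c\,u_+(z,y)$ times the mean time at $z$. This proves (b).

(c) Let $\phi(x,t)$ be the expected integral of $\psi$ along the path started at $(x,t)$. It solves the equation and is at least $c\psi$. It is monotone because coupled walkers keep their order.

By (b) and (2), the mean time at any site is at most $C$. The walker therefore leaves $x$ a bounded mean number of times, and hits $z<x$ with probability at most $Cu_-(z,x)\le Ce^{U(z,x)}$. So
$$\phi(x,t)\le C\sum_{z\ge x}\psi(z)+C\sum_{z<x}e^{U(z,x)}\psi(z)\le C\psi(x).\qquad\square$$

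Part (c) extends to interacting particles $X_1<X_2<\cdots$, through weights like those in the exponential duality of the ASEP [13]. Put $\Phi=\sum_i\Lambda^i\phi(X_i,t)$, with $\Lambda\ge2$ a large constant. If $k$ particles lie in $I$, then for some $\lambda>0$
$$\mathcal A\Phi\le-\lambda\Phi+C\Lambda^k .\tag{3}$$
For $I=\mathbb Z$ the last term is absent, provided the sum converges.

Indeed, free motion contributes $-\sum_i\Lambda^i\psi(X_i)$. Suppressing a left jump only lowers the drift. Suppressing a right jump of particle $i<k$ adds at most $C\Lambda^i\psi(X_{i+1})$, which half the free term of particle $i+1$ absorbs. The right boundary of $I$ contributes at most $C\Lambda^k$.

Finally, for static rates, detailed balance gives $U_{\rm p},U_{\rm h}=-\sum_x\ln(p_x/q_x)+O(1)$. For a fixed word, both potentials converge as $T\to0$ to those of the static rates $\bar p,\bar q$, by averaging for a finite Markov chain.

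### 2.2 A pure forward stretch

The *eroding process* on the bonds $[-\ell,\ell]$ has an empty reservoir on the left and a full one on the right. At an end bond, $p$-ticks are ignored, and a $q$-tick sets the height to that of the inner neighbour minus one.

Its end heights never increase. It stays below any process that has the same clocks on this stretch and starts above it. It also satisfies (1).

**Lemma 2.** On a track made by repeating a forward word, there are $\gamma,c_1>0$ such that:

(a) $U_{\rm p}(x,y),\,U_{\rm h}(x,y)\le C-\gamma(y-x)$.

(b) The eroding process started from $-\max(|x|,y_0)$, with $0\le y_0\le\ell/4$, obeys
$$Eh(0,t)\ge-(y_0-c_1t)_+-C\ell^{1/2}-Ct\,\ell^{-1/8}.\tag{4}$$

*Proof.* (a) The case $N=1$ shows that a lone particle has velocity $v>0$. Its position modulo the word is a finite chain, so there is a bounded periodic $g(x,t)$ with $\mathcal A(x+g)=v$. For small $\gamma$, $e^{-\gamma(x+g)}$ is a supermartingale. Hence $u_-\le Ce^{-\gamma(y-x)}$ and $u_+\ge c$. For holes use $N=n-1$.

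(b) We first treat linear data $h(x,0)=mx$, $|m|\le1$. We claim that for large $t_0\in T\mathbb N$ and each $x$,
$$h(x,t_0)\ge mx+c_1(1-m^2)t_0-t_0^{2/3}\tag{5}$$
except with probability $e^{-t_0^{1/4}}$. A chain of ticks reaches $x$ from distance $Ct_0$ with probability at most $e^{-t_0}$. We may therefore work on a pure ring of size $n\asymp t_0^2$, and round $m$ to $1-2N/n$ at a cost $O(1/t_0)$.

By periodicity, $Eh(x,t_0)-mx=G+O(1)$ with $G$ independent of $x$. By (1),
$$E\max_x[h(x,t_0)-mx]\le G+Ct_0^{1/2}\ln^2t_0 .$$
This maximum is subadditive over successive time intervals, so the left side is at least $2Jt_0$. The forward property now bounds $G$ from below, and (1) gives (5).

Next take $W=\ell^{1/2}$ and $t_0\asymp\ell^{3/8}$, and consider the Hopf–Cole profile
$$\Gamma_t(x)=-W\ln\big[2\cosh(x/W)+e^{(y_0-c_1t)/W}\big].$$
It lies below $-\max(|x|,y_0-c_1t)$ by at most $W\ln3$. It is concave in $t$, and differentiation gives $|\Gamma''|\le1/W$ and $\partial_t\Gamma\le c_1(1-\Gamma'^2)$.

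Let $Y_t=\max_x[\Gamma_t(x)-h(x,t)]$, so that $Y_0\le0$. At each $|x|\le\ell/2$, apply (5) to the tangent of $\Gamma_t$ lowered by $Y_t+Ct_0^2/W$. This gives
$$\Gamma_{t+t_0}(x)-h(x,t+t_0)\le Y_t+C\ell^{1/4}.$$
For $|x|\ge\ell/2$ we have $|\Gamma'|\ge1-3e^{-\ell/4W}$, so the Lipschitz property extends this bound to all $x$. On the exceptional event, $Y$ grows by at most $c_1t_0$ plus twice the number of ticks, which contributes $o(1)$ to the mean. Thus $E(Y_{t+t_0}-Y_t)\le C\ell^{1/4}$. Summing gives (4), since a final incomplete interval costs only $O(t_0)$. $\square$

## 3 Disordered Flashing Ratchet (DFR)

Let the $L$ periods of the ring be independent and identically distributed, each type having positive probability. For $s\ge0$ and either potential, put
$$F(s)=\lim_{j\to\infty}\frac1j\ln\mathbb E\,e^{sU(0,wj)},\qquad \kappa=\sup\{s:F(s)\le0\}.$$
By Lemma 1(a) and independence, the limit exists and
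$$\big|\ln\mathbb E\,e^{sU(0,wj)}-jF(s)\big|\le C_0s.\tag{6}$$
The function $F$ is convex and $F(0)=0$. The numbers $\kappa_{\rm p},\kappa_{\rm h}$ generalize the Kesten–Kozlov–Spitzer exponent [14].

### 3.1 Weakly Disordered Flashing Ratchet (wDFR)

**Theorem 1.** Suppose every type has $\Delta>0$. There is $\omega_0$ such that, for each $\omega\ge\omega_0$, all sufficiently large rings satisfy $J\ge c\rho(1-\rho)$. The constant $c>0$ does not depend on $L$, $N$ or the arrangement of the periods.

*Proof.* Let $\mathcal W$ be the number of *walls*, that is, bonds with $\eta_x\ne\eta_{x+1}$. We bound the flux below by the wall density, and then show that walls are abundant.

*Entropy balance.* Let $\mu_t$ be the periodic steady state. Let $Q_t(\eta,\eta')$ be the transition rates and $\bar Q$ their time averages. Put
$$z=\frac{\mu_t(\eta')\bar Q(\eta',\eta)}{\mu_t(\eta)\bar Q(\eta,\eta')},\qquad \mathcal D=\sum_{\eta,\eta'}\mu_t(\eta)\bar Q(\eta,\eta')(1-\sqrt z)^2 .$$
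The entropy of $\mu_t$ is periodic, and $-\ln z\ge(1-\sqrt z)^2+1-z$. Therefore
$$J\sum_x\ln\frac{\bar p_x}{\bar q_x}=-\Big\langle\sum\mu_tQ_t\ln z\Big\rangle\ge c\langle\mathcal D\rangle+\Big\langle\sum_{\eta,\eta'}\mu_t(\eta)\Big[Q_t(\eta,\eta')-Q_t(\eta',\eta)\frac{\bar Q(\eta,\eta')}{\bar Q(\eta',\eta)}\Big]\Big\rangle.\tag{7}$$
The square bracket has zero time average and depends only on the bond and the orientation of its wall. Every jump occurs at a wall and affects three bonds. So the absolute time derivatives of the wall probabilities sum to at most $CE\mathcal W$. Integrating by parts in time bounds the last term of (7) in size by $CT\langle E\mathcal W\rangle$.

*Walls force dissipation.* Fix $d\ge2$ such that $\sum\ln(\bar p/\bar q)\ge1$ over any $d$ consecutive bonds. On a ring,
$$S:=\sum_xP(\eta_x=1,\eta_{x+d}=0)=\sum_xP(\eta_x=0,\eta_{x+d}=1).$$
A configuration $\eta$ of the first kind is turned into the exchanged configuration $\eta^*$ by $d$ right jumps, one across each bond, moving the front particle first.

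Telescoping along this path bounds $\sqrt{\mu_t(\eta)}-e^{-1/2}\sqrt{\mu_t(\eta^*)}$ by $C$ times the sum of the square roots of $d$ terms of $\mathcal D$. Each term is used by boundedly many pairs $(x,\eta)$. The triangle inequality in $\ell^2$ gives $(1-e^{-1/2})\sqrt S\le C\sqrt{\mathcal D}$.

If $\eta$ has a wall at $x$, then $\eta_x\ne\eta_{x+d}$ either before or after the jump across that wall. Hence $E\mathcal W\le C(S+\mathcal D)\le C\mathcal D$. None of these constants depends on $T$, so for small $T$, (7) yields
$$nJ\ge c\langle E\mathcal W\rangle.\tag{8}$$

*Low and high density.* For some fixed $j$ and all small $T$, every word of $j$ periods has $U\le-2C_0$. By Lemma 1(a), (2) then holds on the unrolled ring with $\psi=e^{-\gamma x}$, for some $\gamma>0$.

There $X_{i+N}=X_i+n$, so $\Phi$ converges when $\rho\le\delta_0:=\min\{1/2,\gamma/(2\ln\Lambda)\}$. By (3), $Ee^{-\gamma X_1(t)}$ decays at rate $\lambda$. The particles thus have speed at least $\lambda/\gamma$, and $J\ge c\rho$. Holes give the case $\rho\ge1-\delta_0$, after decreasing $\delta_0$ if necessary.

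*Intermediate density.* Sandwich the system sitewise between systems with $N_1=\lfloor\delta_0n\rfloor$ and $n-N_1$ particles. The particles of the first move right, and the holes of the second move left, at speeds at least $c$. They pass each other at total rate at least $cN_1^2/n$. Each passing is a jump at a wall of the middle system. So $\langle E\mathcal W\rangle\ge cn$, and (8) finishes the proof. $\square$

In particular, at high frequency a single type is forward if $\Delta>0$. By reflection it is backward if $\Delta<0$.

### 3.2 Strongly Disordered Flashing Ratchet (sDFR)

The frequency is now arbitrary.

**Theorem 2.** Suppose that there is a forward word, and that $F_{\rm p}(s)<0$ and $F_{\rm h}(s)<0$ for small $s>0$. Put
$$\theta=\frac1{\kappa_{\rm p}+\kappa_{\rm h}},$$
with $1/\infty=0$. For any $\epsilon,\delta>0$, the following hold with $\mathbb P$-probability tending to one as $L\to\infty$.

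(a) $J\ge L^{-\theta-\epsilon}$ for all $\rho\in[\delta,1-\delta]$.

(b) If there is also a backward word, then $\theta>0$ and $J\le L^{-\theta+\epsilon}$ for all $\rho$.

By (6), the condition on $F$ holds as soon as $\mathbb EU(0,wj)<-C_0$ for some $j$. It says that the effective potentials slope downwards on average.

Both bounds use stretches of track that let the flux pass in one direction only.

#### 3.2.1 Valves

Fix $\zeta\in(0,1/2)$. A *particle block* is a word of $j_{\rm p}$ periods across which $U_{\rm p}\le-g_{\rm p}$. A *hole block* is defined likewise with $j_{\rm h},g_{\rm h}$. These four numbers are fixed, with $\zeta g_{\rm p},\zeta g_{\rm h}\ge2C_0$. For large $H$ put
$$\ell=\lceil H/\ln H\rceil,\qquad K=\lceil H/\ln^2H\rceil,\qquad t_*=H\ln^8H .$$
A **valve** of strength $H$ consists, from left to right, of:

- $\lceil H/((1-\zeta)g_{\rm p})\rceil$ particle blocks;
- a *core* of $2\ell+O(1)$ bonds, containing $[-\ell,\ell]$ and made by repeating the forward word;
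- $\lceil H/((1-\zeta)g_{\rm h})\rceil$ hole blocks.

Its length is $O(H)$.

On the sites $x\le0$, define $\psi$ by $\psi(0)=1$, letting $\ln\psi$ grow linearly to the left by $\gamma/2$ per site in the core and by $(1-\zeta)g_{\rm p}$ per block. Lemmas 1(a) and 2(a) give (2), and $\psi\ge e^H$ at the left end. Let $x_{\rm p}$ be the rightmost site with $\psi\ge e^{H/2}$. Define the hole weight and the site $x_{\rm h}$ in the same way on the right.

The *closed valve* is the process on these sites, run with the clocks of the ring, with the heights on the two outer bonds frozen. Its *sorted* state is empty for $x\le0$ and full for $x\ge1$, with height $-|x|$. We allow the particle number of the sorted state, or one more, in which case the left end is higher by 2. If $k$ particles are at sites $x\le0$, then $h(0)$ is $-2k$ or $2-2k$ respectively.

A *leak* is the appearance of a particle at the first site or a hole at the last. **Until it leaks, a closed valve started below the ring height stays below it.** Indeed, each frozen end height equals its neighbour minus one, the lowest value the Lipschitz condition allows.

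**Lemma 3.** The following hold for large $H$.

(a) From the sorted state, the probability of a leak before time $e^H\Lambda^{-5K}$ is at most $1/2$.

(b) Suppose that initially $k\le3K$, no particle is left of $x_{\rm p}$, and no hole is right of $x_{\rm h}$. Except with probability $e^{-H/3}$, there is no leak up to time $e^{H/10}$ and the valve is *settled* throughout $[t_*,e^{H/10}]$. Settled means that $k\le2K$, all sites $x\le x_{\rm p}$ are empty, and all sites $x\ge x_{\rm h}$ are full.

*Proof.* Let $\Phi$ be the sum of the particle function on the left half and the hole function on the right half. While $k\le4K$, (3) gives
$$\mathcal A\Phi\le-\lambda\Phi+C\Lambda^{4K}.\tag{9}$$
The main task is to keep $k$ this small.

*Erosion is very unlikely.* From any state,
$$P\Big(\max_{t\le t_*}k_t\ge k_0+K\Big)\le e^{-H^{5/4}}.\tag{10}$$
To prove this, take at least $H^{1/3}$ disjoint intervals of half-length $\ell_0=\lceil H^{1/2}\rceil$, centred within $K/2$ of the origin. On each, run an eroding process from the tent of slopes $\pm1$ that touches the initial height at its centre. These processes are independent and stay below the valve.

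If $k$ grows by $K$, then $h(0)$ falls by $2K$, and the height at every centre falls by at least $K$. End heights of eroding processes never increase. So at time $t_*$ each eroding centre has fallen by at least $K-2\ell_0$. By (4), its mean fall is $O(H^{15/16}\ln^8H)=o(K)$. By (1), each such event has probability at most $\exp(-cH/\ln^{14}H)$. Independence gives (10).

*Recovery is likely.* Start with $k\le4K$, so that $\Phi\le e^{CH}$. After a suitable time $O(H)$, (9) gives $E[\Phi;\,k\le4K\text{ so far}]\le C\Lambda^{4K}$. Take $b$ a large constant. Unless $k$ has exceeded $4K$, Markov's inequality shows that, except with probability $e^{-K}$, the valve is then sorted outside $[-bK,bK]$.

In that case $h\ge-\max(|x|,2bK)$. Apply (4) and (1) to the core for a further time $2bK/c_1$. They give $h(0)\ge-K$, and so $k\le K$, except with probability $\exp(-cK/\ln^2H)$.

Thus an attempt lasts a time $O(H)$. The probability that $k$ stays at most $4K$ but ends above $K$ is at most $\exp(-H/\ln^5H)$.

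*Iteration.* At least $\ln^7H$ attempts fit in time $t_*$. Start with $k_0\le3K$ and use (10). Except with probability $2e^{-H\ln^2H}$, $k$ stays below $k_0+K$ on $[0,t_*]$ and is at most $K$ at some time in $[1,t_*]$. Restart at the first such time, and repeat up to $\lceil e^H\rceil$ times. Except with probability $e^{-H}$, we obtain $k\le4K$ on $[0,e^H]$ and $k\le2K$ on $[t_*,e^H]$.

*Conclusion.* Stopped when $k$ exceeds $4K$, the process $\Phi_t-C\Lambda^{4K}t$ is a supermartingale. So for $t\le e^H$,
$$P\Big(\max_{t'\le t}\Phi_{t'}\ge y\Big)\le e^{-H}+\frac{\Phi_0+C\Lambda^{4K}t}{y}.$$
A leak requires $\Phi\ge ce^H$. In (a), $\Phi_0=0$. In (b), $\Phi_0\le e^{H/2+o(H)}$. This proves both claims about leaks.

By (9), the mean of $\Phi_{t_*}$ on the event that the process has not been stopped is at most $C\Lambda^{4K}$. Apply the same maximal inequality from time $t_*$ with $y=ce^{H/2}$. A particle at or left of $x_{\rm p}$, or a hole at or right of $x_{\rm h}$, then appears during $[t_*,e^{H/10}]$ with probability at most $e^{-2H/5+o(H)}$. $\square$

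#### 3.2.2 Upper bound on the flux

By the reflection of Lemma 2(a), both potentials grow linearly along the repeated backward word. Such a stretch has a probability exponential in its length. So $F(s)>0$ for large $s$, and both $\kappa$'s are finite.

Fix $s>\kappa$. We have $|U(0,wj)|\le Cj$. So by (6), for large $j$ some integer $g$ satisfies
$$e^{sg}\,\mathbb P\big(U(0,wj)\ge g\big)\ge e^{jF(s)/2}.$$
Hence $g\ge jF(s)/2s$ is as large as we wish, and a word of $j$ periods has $U\ge g$ with probability at least $e^{-sg}$.

Choose such words for $s_{\rm p}>\kappa_{\rm p}$ and $s_{\rm h}>\kappa_{\rm h}$. Reflection changes the sign of $U$, so together with a backward core they form the mirror image of a valve. One starts at a given period with probability at least
$$\exp\Big[-\frac{(s_{\rm p}+s_{\rm h})H}{1-\zeta}-o(H)\Big].$$
Take $H=(1-2\zeta)\ln L/(s_{\rm p}+s_{\rm h})$. The ring has at least $cL/\ln L$ disjoint slots, so it contains a mirrored valve with probability tending to one.

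Start the closed mirrored valve from the wedge $h(0)+|x|$, and restart it in this way after every leak. It bounds the ring height from above. So the height at its centre gains at most $CH$ per run. By Lemma 3(a), each run lasts at least $e^{H-o(H)}$ with conditional probability at least $1/2$. Therefore $J\le e^{-H+o(H)}$. Taking $\zeta$ small and each $s$ close to its $\kappa$ proves Theorem 2(b).

#### 3.2.3 Lower bound on the flux

Choose finite positive $s_{\rm p}\le\kappa_{\rm p}$ and $s_{\rm h}\le\kappa_{\rm h}$ with $(s_{\rm p}+s_{\rm h})(\theta+\epsilon)>1$. For small $\zeta$ put
$$e^B=L^{\theta+\epsilon},\quad d=\lceil L^\zeta\rceil,\quad R=d^2,\quad\tau=R^5e^B,\quad H=20\ln(L\tau).$$
Call $[x,y]$ a *particle barrier* if $U_{\rm p}(x,y)\ge B$, and a *hole barrier* if $U_{\rm h}(x,y)\ge B$. By (6), these events have probabilities at most $Ce^{-s_{\rm p}B}$ and $Ce^{-s_{\rm h}B}$.

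**The track.** For $\zeta$ small and $M$ a large constant, the following hold with probability tending to one.

1. Every interval of $d$ sites contains a valve of strength $H$.
2. No interval of $3R$ sites contains a hole barrier $[x,y]$ and a particle barrier $[x',y']$ with $y\le x'+1$.
3. No interval of $3R$ sites contains $M$ disjoint barriers of one kind.

For property 1, choose $s$ with $F(s)<0$ and put $g=j|F(s)|/2s$. By (6), for large $j$ a word of $j$ periods is a block with probability at least $1/2$. A valve then has probability at least $2^{-CH/j}e^{-C\ell}$, which exceeds $L^{-\zeta/2}$ if $j$ is large. Each interval offers $cd/H$ independent slots.

For properties 2 and 3, trim the barriers to whole periods. This changes $U$ by $O(1)$ and makes them independent. The union bounds are $CLR^4e^{-(s_{\rm p}+s_{\rm h})B}$ and $CL(CR^2e^{-\min(s_{\rm p},s_{\rm h})B})^M$, and both tend to zero.

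Fix such a track. Divide it into intervals with lengths between $d$ and $2d$, and select one valve in each. Start the ring in any state. Put $m=1-2\rho$ and normalize so that $\min_y[h(y,0)-my]=0$. We show that this minimum gains at least 2 on average by time $\tau$.

**Valves record progress.** In each selected valve, start a sorted closed process $\tilde h$ touching $h$ at the centre. Let it repeat the following two *steps*.

- Rest for a time $t_*$. Then wait until the ring has a particle at $x_{\rm p}$. Add a particle there in the closed valve, raising the heights to its left by 2.
- Rest for a time $t_*$. Then wait until the ring has a hole at $x_{\rm h}$. Remove the particle there in the closed valve, raising the heights to its right by 2.

The closed dynamics keeps running throughout.

A step from a settled state preserves $\tilde h\le h$. For the first step, the ring has a particle at $x_{\rm p}$ and the valve does not, so
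$$h(x_{\rm p}-1)=h(x_{\rm p})+1\ge\tilde h(x_{\rm p})+1=\tilde h(x_{\rm p}-1)+2 .$$
Further left $\tilde h$ falls at the maximal slope, so the gap of 2 persists. The second step is symmetric. After either step, Lemma 3(b) applies again.

Call it a *failure* when a conclusion of Lemma 3(b) is violated. There are at most $CL\tau$ applications before time $\tau$, so a failure has probability at most $(L\tau)^{-5}$. Until a failure, a valve that has made $S$ steps has raised the ring height at its centre by at least $S-CH$. In particular,
$$h(y,t)\ge my-Cd\quad\text{for all }y.\tag{11}$$

**A lagging bond always offers a route.** Fix a bond $x$. Let $\sigma$ be the first time at which $h(x,t)\ge mx+\delta R$, and let $\sigma'$ be the minimum of $\sigma$, $\tau$ and the failure time. Call the selected valves in $[x-R,x+R]$ *nearby*. By the Lipschitz property each makes at most $CR$ steps before $\sigma'$. Together they make at most $CR^2$.

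Before $\sigma'$, (11) and $\rho\in[\delta,1-\delta]$ imply that $(x-R,x]$ contains at least $\delta R/4$ particles, and that $(x,x+R]$ contains at least $\delta R/4$ holes. By property 3, some such particle, at $z\le x-5d$, has no particle barrier in $[z,z+4d]$. This interval contains a selected valve, say $A$. Likewise some hole has a barrier free route leftwards through a selected valve $A'$ to the right of $x$.

Suppose that no nearby valve is resting. We claim that *some particle or hole has a route, free of barriers of its own kind, to a valve waiting for it.*

This is clear if $A$ waits for a particle or $A'$ waits for a hole. Otherwise $A$ waits for a hole at its site $x_{\rm h}$, and $A'$ waits for a particle at its site $x'_{\rm p}>x_{\rm h}$. Let $z$ be the largest site of $[x_{\rm h},x'_{\rm p}]$ such that $[x_{\rm h},z]$ contains no hole barrier. By property 2, $[z,x'_{\rm p}]$ contains no particle barrier. Site $z$ holds either a particle or a hole, and in both cases the claim follows. This is why only a *pair* of barriers can hold back the flux.

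**Routes produce steps.** Tag that particle or hole. Follow the tag until it reaches its target, which is a success, or leaves the route at the starting end. Repeat such trials until $\sigma'$, pausing between trials while any nearby valve rests.

By Lemma 1(b), the conditional mean duration of a trial is at most $CR^2e^B$ times its conditional probability of success. During a successful trial the target valve makes a step, at the latest when the tag arrives. Hence at most $CR^2$ trials begun before $\sigma'$ succeed. The pauses total at most $CR^2t_*$.

So from any time before $\sigma'$, the conditional mean time remaining until $\sigma'$ is at most $CR^4e^Bt_*$. Iterating Markov's inequality gives $P(\sigma'=\tau)\le2^{-\ln^2L}$.

At time $\sigma$, start a fresh sorted closed process in the selected valve nearest to $x$. By Lemma 3(b), except with probability $e^{-H/3}$, $h(x,t)$ then loses at most $Cd$ before time $\tau$. A union bound over $x$ now shows that, except with probability $C(L\tau)^{-5}$,
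$$\min_x[h(x,\tau)-mx]\ge\delta R-Cd\ge4 .$$
On the exceptional event the loss is at most twice the total number of ticks. By Cauchy–Schwarz it contributes $o(1)$ to the mean.

The minimum therefore gains at least 2 on average in every time interval of length $\tau$. Thus $J\ge1/\tau=L^{-\theta-\epsilon-10\zeta+o(1)}$. Since $\epsilon$ and $\zeta$ are arbitrarily small, Theorem 2(a) follows. $\square$

## 4 Results and Discussions

The two theorems combine into an unconditional statement at high frequency.

**Corollary.** Suppose $\mathbb E\Delta>0$ and $\mathbb P(\Delta<0)>0$. Let $\kappa_0>0$ solve $\mathbb Ee^{-\kappa_0\Delta}=1$. There is $\omega_0$ such that, for each fixed $\omega\ge\omega_0$ and each density in $(0,1)$, the flux is positive with probability tending to one and
$$-\frac{\ln J}{\ln L}\longrightarrow\theta(\omega)=\frac1{\kappa_{\rm p}+\kappa_{\rm h}}\quad\text{in probability}.$$
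Moreover $\theta(\omega)\to1/(2\kappa_0)$ as $\omega\to\infty$.

*Proof.* Theorem 1 supplies a forward and a backward type. The bound (6) is uniform in $T\le1$. With the averaging noted in Section 2.1, it shows that $F_{\rm p}$ and $F_{\rm h}$ both converge to $\ln\mathbb Ee^{-s\Delta}$. This function is negative on $(0,\kappa_0)$ and positive beyond. So Theorem 2 applies, and by convexity both exponents converge to $\kappa_0$. $\square$

Static rates are periodic with every period, and for them $\kappa_{\rm p}=\kappa_{\rm h}=\kappa_0$. The corollary therefore proves the DASEP exponent predicted in [6], for rates taking finitely many positive values.

For the sawtooth ratchet,
$$\Delta_a=G(w-a)-G(a),\qquad G(a)=a\ln\frac{2}{1+e^{-\beta V_0/a}} .$$
The function $y\mapsto\ln[2/(1+e^{-y})]$ is strictly concave and vanishes at $0$, so $G$ is strictly increasing. Thus $\Delta_a$ has the sign of $w/2-a$.

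This proves the classification proposed in [4] at high frequency. If all peaks have $a<w/2$, the flux stays bounded away from zero. If some have $a>w/2$ and the mean bias is positive, it decays with exponent $\theta$.

For the mixture studied in [4], with a fraction $0<f<1/2$ of mirror periods $w-a$, we have $\kappa_0\Delta_a=\ln[(1-f)/f]$. Hence
$$\lim_{\omega\to\infty}\theta(\omega)=\frac{G(w-a)-G(a)}{2\ln[(1-f)/f]}.$$
As in the static case [6], counting only unbroken reversed stretches would put $\ln(1/f)$ in the denominator and underestimate the exponent.

At any other frequency, suppose the pure ratchet of type $a$ is forward. Its mirror image is then backward. By Lemma 2(a), $\mathbb EU(0,wj)<-C_0$ for some $j$ when $f=0$, and hence also for small $f$. So Theorem 2 gives the exact exponent for all sufficiently small $f>0$.

## 5 Conclusions

Under the hypotheses of Theorem 2, the flux exponent of the interacting ratchet is fixed by two one body problems. The interacting dynamics enters only through the sign of the flux in pure systems.

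Several questions remain open. We have not proved the forward property at the frequency $\omega=0.05$ simulated in [4], although the nearly parabolic flux reported there indicates that it holds. Theorem 1 does not establish the plateau observed for weak disorder. We have also not determined when $\kappa_{\rm p}$ and $\kappa_{\rm h}$ differ. Finally, Theorem 2 excludes tracks with zero average bias, such as the mirror mixture with $f=1/2$, and tracks on which the particle and the hole favour opposite fluxes.
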